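\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumption}{Main Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\init}{\mathrm{init}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\form}{\mathrm{form}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Barriers for complete warped Ricci flow solutions]
{A barrier proof of uniform estimates for complete warped Ricci flow solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Carson--Isenberg--Knopf--\v Se\v sum~\cite{CIKS}, which controls noncompact multiply-warped Ricci flow solutions for a time independent of the size of the fibers. The proof has two parts: \textsc{(a)} a gradient estimate that holds up to the singular time, and \textsc{(b)} a verification that the bounds asserted by the theorem are themselves barriers.
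\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}
On a noncompact manifold, the curvature of a Ricci flow solution may blow up in finite time and yet stay bounded on every compact set. An example of this kind was proposed by Enders--M\"uller--Topping~\cite[Remark~1.3]{EMT}, and a large class of examples was constructed by Carson--Isenberg--Knopf--\v Se\v sum~\cite{CIKS}. That construction rests on a single result, \cite[Theorem~4]{CIKS}, whose estimates do not deteriorate as the fibers of a warped product shrink.

In this paper, we prove that result in full by direct comparison with barriers. It appears below as Theorem~\ref{main}, and Corollaries~\ref{shrink} and~\ref{asymptotics} record its consequences. No result of~\cite{CIKS} is used.

\subsection{Manifolds}
Let $(\mc B^n,g_{\mc B})$ be complete, connected, and noncompact. For $1\le\alpha\le A$, let $(\mc F_\alpha^{n_\alpha},g_{\mc F_\alpha})$ be a complete space form with $2\Rc[g_{\mc F_\alpha}]=\mu_\alpha g_{\mc F_\alpha}$. On $\mc M=\mc B\times\mc F_1\times\dots\times\mc F_A$, we consider metrics
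\begin{equation}\label{ansatz}
g=g_{\mc B}+\sum_\alpha u_\alpha\,g_{\mc F_\alpha},\qquad u_\alpha:\mc B\to(0,\infty).
\end{equation}
All of our functions live on $\mc B$, and $\nabla$ and $|\cdot|$ refer to $g_{\mc B}$ unless they are applied to $\Rm[g]$. We identify vectors with covectors and put
\[
\omega_\alpha=\nabla\log u_\alpha,\qquad
f=\frac12\sum_\alpha n_\alpha\log u_\alpha,\qquad
S=\frac14\sum_\alpha n_\alpha\,\omega_\alpha\otimes\omega_\alpha .
\]
On such functions, the Laplacian of $g$ is $\Delta=\Delta_{\mc B}+\lp\nabla f,\nabla\,\cdot\,\rp$.

If the initial metric $g_\init$ has bounded curvature, we let $g(t)$, $0\le t<T_\sing$, be the maximal complete Ricci flow solution whose curvature is bounded on compact time intervals. As we recall in Appendix~\ref{appendix}, it keeps the form~\eqref{ansatz}, and
\begin{equation}\label{system}
\partial_t g_{\mc B}=-2\Rc[g_{\mc B}]+2\nabla^2f+2S,\qquad
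\heat u_\alpha=-\mu_\alpha-|\omega_\alpha|^2u_\alpha .
\end{equation}
Set $a_\alpha=\inf u_\alpha(\cdot,0)$ and $v_\alpha=u_\alpha-(a_\alpha-\mu_\alpha t)$. Then
\begin{equation}\label{v-equation}
\heat v_\alpha=-\lp\omega_\alpha,\nabla v_\alpha\rp .
\end{equation}
Following~\cite{CIKS}, we work with the quantities
\begin{gather*}
\gamma_\alpha=|\nabla v_\alpha|^2,\qquad
\chi_\alpha=|\nabla^2v_\alpha|^2,\qquad
\rho=|\Rm[g_{\mc B}]|^2,\\
W=\sum_\beta|\omega_\beta|^2=\sum_\beta\frac{\gamma_\beta}{u_\beta^2},\qquad
L=\rho^{1/2}+W+\sum_\beta\frac{\chi_\beta^{1/2}}{u_\beta},
\end{gather*}
and with the formal singular time $T_\form=\min\{a_\alpha/\mu_\alpha:\mu_\alpha>0\}$.

\subsection{Main results}
The Main Assumptions, stated in Section~\ref{sec:assumptions}, bound $\rho$, $\gamma_\alpha$, and $\chi_\alpha$ at $t=0$ in terms of a constant $C_\init$ and control functions $G_\alpha$. Here and below, we abbreviate
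\[
G_\alpha=G_\alpha\big(v_\alpha(x,t)\big),\qquad
E_\alpha=\frac{G_\alpha}{v_\alpha^2},\qquad
H_\alpha=G_\alpha\sum_\beta E_\beta .
\]

\begin{theorem}\label{main}
Suppose that $g_\init$ satisfies the Main Assumptions. Then the Ricci flow
\[
g(t)=g_{\mc B}(t)+\sum_\alpha(a_\alpha-\mu_\alpha t+v_\alpha)\,g_{\mc F_\alpha}
\]
starting at $g_\init$ exists, with curvature bounded at each time, on an interval $[0,T_\sing)$ with $0<T_\sing\le T_\form<\infty$. There is a constant $C_*=C_*(n,n_\alpha,C_\init)$ such that for all $x\in\mc B$ and $0\le t<T_*:=\min\{T_\sing,C_*^{-1}\}$, one has
\begin{equation}\label{equivalence}
C_*^{-1}v_\alpha(x,t)\le v_\alpha(x,0)\le C_*v_\alpha(x,t)
\end{equation}
and
\begin{subequations}\label{estimates}
\begin{align}
\rho&\le C_\init(1+C_*t),\label{est-rho}\\
\gamma_\alpha&\le C_\init(1+C_*tE_\alpha)\,G_\alpha,\label{est-gamma}\\
\chi_\alpha&\le C_\init(1+C_*t)\,H_\alpha.\label{est-chi}
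\end{align}
\end{subequations}
Moreover, $T_*=\min\{T_\form,C_*^{-1}\}$.
\end{theorem}

Neither $C_*$ nor the initial bounds on $\rho,\gamma_\alpha,\chi_\alpha$ involve the constants $a_\alpha$. So one can always arrange that $T_\form\le C_*^{-1}$ by decreasing one $a_\alpha$, and the next statement recovers \cite[Corollary~5]{CIKS}.

\begin{corollary}\label{shrink}
If $T_\form\le C_*^{-1}$, then $T_\sing=T_\form$, and \eqref{equivalence}--\eqref{estimates} hold on $[0,T_\sing)$. The singularity is Type-I, and the curvature stays bounded over every compact subset of $\mc B$.
\end{corollary}

The proof of~\eqref{equivalence} also gives a rate.

\begin{corollary}\label{asymptotics}
There is $C=C(n,n_\alpha,C_\init)$ such that for $0\le t<T_*$, one has $e^{-Ct}g_{\mc B}(0)\le g_{\mc B}(t)\le e^{Ct}g_{\mc B}(0)$ and
\[
\Big|\log\frac{v_\alpha(x,t)}{v_\alpha(x,0)}\Big|\le Ct\,\Big(E_\alpha\sum_\beta E_\beta\Big)^{1/2}(x,0).
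\]
\end{corollary}

The original proof of Theorem~\ref{main} establishes the estimates twice, first with constants that depend on the curvature of the solution and then with uniform constants. It joins the two versions by an open-closed argument, and it obtains positivity of $v_\alpha$ by an iteration. We avoid these steps as follows.

First, $|\nabla v_\alpha|-C_\init v_\alpha$ turns out to be a subsolution of a linear equation. This bounds $|\nabla\log v_\alpha|$ up to $T_\sing$, before any uniform second-order estimate is known (Proposition~\ref{gradient}). Second, we subtract the right-hand sides of~\eqref{estimates} from the left-hand sides instead of forming their quotients (Proposition~\ref{barriers}). The unknown curvature bound of the solution then multiplies only the excess over the barrier. There it does not affect the maximum principle, and so it never enters $C_*$.

Several ingredients come from earlier work. The control functions, their chain rule estimates, and the shape of the inequalities in Lemma~\ref{evolution} are due to~\cite{CIKS}. We derive those inequalities on the base, in the gauge in which~\eqref{system} becomes a flow of the type studied by List~\cite{List}. This gauge is used for warped products in \cite{LS,Wil,IKMS}, and it replaces the calculus of tensor seminorms in \cite[Appendices~B and~C]{CIKS}. Lemma~\ref{maximum} is the usual maximum principle argument with an exhaustion function. Bounding a gradient by a function of the solution is also a classical device; see, for instance,~\cite{Mod}.

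\subsection{Applications}
The results of \cite[Section~4]{CIKS} on blowup sequences and on cylinders draw on Theorem~\ref{main}, Corollary~\ref{shrink}, and the fact that $v_\alpha(x,t)/v_\alpha(x,0)\to1$ uniformly in $t$ as $E_\alpha(x,0)\to0$. That fact follows from Corollary~\ref{asymptotics}. We do not repeat those applications here.

\section{Assumptions and preliminary estimates}

\subsection{Assumptions}\label{sec:assumptions}

\begin{assumption}
At least one $\mu_\alpha$ is positive, and $a_\alpha>0$ whenever $\mu_\alpha\ne0$. There are a constant $C_\init$ and smooth functions $G_\alpha:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{G-norm}
\sup_{s>0}\Big(1+\frac{s|G_\alpha'(s)|+s^2|G_\alpha''(s)|}{G_\alpha(s)}\Big)+\sup_{s>0}\frac{G_\alpha(s)}{s^2}\le C_\init,
\end{equation}
such that at $t=0$, everywhere on $\mc B$ and for every $\alpha$,
\[
v_\alpha>0,\qquad \rho\le C_\init,\qquad \gamma_\alpha\le C_\init G_\alpha,\qquad \chi_\alpha\le C_\init H_\alpha .
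\]
\end{assumption}

\begin{remark}
Given the other hypotheses, the condition on $a_\alpha$ says exactly that $g_\init$ has bounded curvature; see~\eqref{curvature} and~\eqref{initial}. This is implicit in~\cite{CIKS}, where it is needed to start the flow and is part of the conclusion at $t=0$. The Main Assumptions of~\cite{CIKS} also require $\nabla\Rm[g_\init]$ to be bounded, which we do not need.
\end{remark}

From now on, $C$ denotes positive constants that depend only on the dimensions and $C_\init$ and may change from line to line. Note that $C_\init\ge1$.

\subsection{Basic inequalities}
By~\eqref{G-norm}, wherever the $v_\beta$ are positive, we have
\begin{equation}\label{size}
E_\alpha\le C_\init,\qquad H_\alpha\le Cv_\alpha^2 .
\end{equation}
Hence
\begin{equation}\label{initial}
|\nabla v_\alpha|\le C_\init v_\alpha,\qquad |\nabla^2v_\alpha|\le Cv_\alpha,\qquad L\le C\qquad\text{at }t=0 .
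\end{equation}
We use the operators
\[
\Box_\alpha=\partial_t-\Delta+2\lp\omega_\alpha,\nabla\,\cdot\,\rp .
\]
By~\eqref{v-equation}, we have $\Box_\alpha v_\beta=\lp2\omega_\alpha-\omega_\beta,\nabla v_\beta\rp$. In particular, $\Box_\alpha v_\alpha=|\omega_\alpha|^2u_\alpha$.

\begin{lemma}\label{chain}
If $0<v_\beta\le u_\beta$ for all $\beta$, then
\[
\frac{|\Box_\alpha G_\alpha|}{G_\alpha}+\frac{|\Box_\alpha(E_\alpha G_\alpha)|}{E_\alpha G_\alpha}\le C\frac{\gamma_\alpha}{v_\alpha^2},
\qquad
\frac{|\Box_\alpha H_\alpha|}{H_\alpha}\le C\sum_\beta\frac{\gamma_\beta}{v_\beta^2}.
\]
\end{lemma}

\begin{proof}
Consider positive functions $\Phi(v_1,\dots,v_A)$ with $|v_\beta\,\partial_\beta\Phi|+|v_\beta v_\delta\,\partial_\beta\partial_\delta\Phi|\le C\Phi$ for all $\beta,\delta$. This class contains $G_\alpha$ and $v_\alpha^{-2}$ and is closed under sums and products, so it contains $E_\alpha G_\alpha$ and $H_\alpha$. The claims now follow from
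\[
\Box_\alpha\Phi=\sum_\beta\partial_\beta\Phi\,\lp2\omega_\alpha-\omega_\beta,\nabla v_\beta\rp-\sum_{\beta,\delta}\partial_\beta\partial_\delta\Phi\,\lp\nabla v_\beta,\nabla v_\delta\rp
\]
and $|\omega_\beta|\le|\nabla v_\beta|/v_\beta$.
\end{proof}

\subsection{Differential inequalities}

\begin{lemma}\label{evolution}
Every solution of~\eqref{system} satisfies
\begin{subequations}
\begin{align}
\Box_\alpha\gamma_\alpha&\le-2\chi_\alpha+2|\omega_\alpha|^2\gamma_\alpha,\label{ev-gamma}\\
\Box_\alpha\chi_\alpha&\le CL\,(\chi_\alpha+W\gamma_\alpha),\label{ev-chi}\\
\heat\rho&\le CL^3.\label{ev-rho}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The claims are local, so we may pull everything back by the local flow of $-\nabla f$. This removes $2\nabla^2f=\mc L_{\nabla f}g_{\mc B}$ from~\eqref{system} and turns $\partial_t-\Delta$ into $\partial_t-\Delta_{\mc B}$. Dropping the subscript $\alpha$, we may thus compute with
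\[
\partial_tg_{\mc B}=-2\Rc+2S,\qquad(\partial_t-\Delta_{\mc B})v=-\gamma/u,
\]
where curvatures are those of the base. Bochner's formula gives
\[
(\partial_t-\Delta_{\mc B})\gamma=-2\chi-2S(\nabla v,\nabla v)-2\lp\omega,\nabla\gamma\rp+2|\omega|^2\gamma .
\]
Since $S\ge0$, this proves~\eqref{ev-gamma}.

Let $*$ denote linear combinations of contractions, and let $Q$ stand for any of the tensors $\Rm$, $\nabla\omega_\beta$, $\omega_\beta\otimes\omega_\beta$. Because $\nabla\omega_\beta=u_\beta^{-1}\nabla^2v_\beta-\omega_\beta\otimes\omega_\beta$, we have $|Q|\le CL$. In particular, $|\partial_tg_{\mc B}|\le CL$.

The variations of the connection and the curvature are linear in $\partial_tg_{\mc B}$. The term $-2\Rc$ contributes what it does under Ricci flow, for which one has (see \cite[Section~7]{Ham} and \cite[Lemma~2.33]{CLN})
\begin{align*}
(\partial_t-\Delta_{\mc B})\Rm&=\Rm*\Rm,\\
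(\partial_t-\Delta_{\mc B})\nabla^2v&=\nabla^2(\partial_t-\Delta_{\mc B})v+\Rm*\nabla^2v .
\end{align*}
Since $\nabla\omega_\beta$ is symmetric, the term $2S$ adds to $\partial_t\Gamma_{ij}^k$ the tensor
\[
\Theta_{ij}^k=\nabla_iS_j^k+\nabla_jS_i^k-\nabla^kS_{ij}=\frac12\sum_\beta n_\beta\,\nabla_i(\omega_\beta)_j\;\omega_\beta^k .
\]
It therefore adds $\nabla_i\Theta_{jk}^\ell-\nabla_j\Theta_{ik}^\ell$ to $\partial_tR_{ijk}^\ell$. In this expression, second derivatives of $\omega_\beta$ occur only as the commutator $[\nabla_i,\nabla_j]\omega_\beta=\Rm*\,\omega_\beta$. Hence $(\partial_t-\Delta_{\mc B})\Rm=Q*Q$, and taking the squared norm gives~\eqref{ev-rho}.

Likewise, $2S$ adds $-\Theta_{ij}^k\nabla_kv$ to $\partial_t\nabla_i\nabla_jv$. Differentiating the identity $\nabla_j(\gamma/u)=2\omega^k\nabla_k\nabla_jv-|\omega|^2\nabla_jv$ and commuting two derivatives, we find that
\[
\nabla^2(\gamma/u)=2\nabla_\omega\nabla^2v+Q*\nabla^2v+Q*\omega*\nabla v .
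\]
Therefore
\[
(\partial_t-\Delta_{\mc B}+2\nabla_\omega)\nabla^2v=Q*\nabla^2v+\sum_\beta Q*\omega_\beta*\nabla v .
\]
Taking the squared norm yields $\Box\chi\le CL\big(\chi+(W\gamma\chi)^{1/2}\big)$, which implies~\eqref{ev-chi}.
\end{proof}

\section{Analysis}

Throughout this section, the Main Assumptions hold and $T\in(0,T_\sing)$ is fixed. We write $D$ for finite constants that may depend on the solution on $[0,T]$ in any way. Only their finiteness matters.

\subsection{A noncompact maximum principle}
We use two standard facts about a complete manifold with bounded curvature.
\begin{enumerate}
\item[(i)] It is the initial metric of a complete Ricci flow solution with curvature bounded on compact time intervals~\cite{Shi89}, and this solution is unique~\cite{CZ}. One has $|\nabla\Rm|\le Dt^{-1/2}$ on $(0,T]$, and if $T_\sing<\infty$, then the curvature is unbounded on $[0,T_\sing)$~\cite{Shi89}.
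\item[(ii)] It carries a smooth proper function $\eta\ge1$ with bounded gradient and Hessian~\cite{Shi97,Tam}.
\end{enumerate}

\begin{lemma}\label{rough}
On $\mc B\times[0,T]$, we have $L\le D$ and
\[
D^{-1}u_\alpha(\cdot,0)\le u_\alpha\le Du_\alpha(\cdot,0),\qquad |\mu_\alpha|+|v_\alpha|\le Du_\alpha .
\]
If $\phi$ is independent of time, then $|\nabla\phi|+|\Delta\phi|\le D\big(|\nabla\phi|+|\nabla^2\phi|\big)\big|_{t=0}$.
\end{lemma}

\begin{proof}
By (i), the metric and connection of $\mc M$ satisfy $|\partial_tg|\le D$ and $|\partial_t\Gamma|\le Dt^{-1/2}$. So the metrics $g(t)$ are uniformly equivalent, and $|\Gamma(t)-\Gamma(0)|\le D$. By~\eqref{connection}, the components of $\Gamma$ include the connection of $g_{\mc B}$ and the forms $\frac12\,d\log u_\alpha$. With~\eqref{initial}, this gives $|\omega_\alpha|\le D$ and the claim about $\phi$, and then $L\le D$ by~\eqref{curvature}. Finally, $a_\alpha\le Du_\alpha$, and $a_\alpha>0$ unless $\mu_\alpha=0$. Hence $|\mu_\alpha|\le Du_\alpha$ and $|v_\alpha|\le u_\alpha+a_\alpha+|\mu_\alpha|T\le Du_\alpha$.
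\end{proof}

\begin{lemma}\label{maximum}
Let $Z_i$ be finitely many continuous functions on $\mc B\times[0,T]$, each smooth where it is positive, and let each $w_i$ be one of $1$, $u_\alpha$, $u_\alpha^2$. Suppose that $Z_i\le Dw_i$, that $Z_i(\cdot,0)\le0$, and that
\begin{equation}\label{mp}
\heat Z_i\le D\big(|\nabla Z_i|+Z_i\big)\qquad\text{wherever}\quad\frac{Z_i}{w_i}=\max_j\frac{Z_j}{w_j}>0 .
\end{equation}
Then $Z_i\le0$ for all $i$.
\end{lemma}

Because $|\omega_\alpha|\le D$, the inequality in~\eqref{mp} follows from $\Box_\alpha Z_i\le DZ_i$ for any $\alpha$.

\begin{proof}
By~\eqref{system} and Lemma~\ref{rough}, we have $|\nabla w_i|+|\heat w_i|\le Dw_i$. So the functions $Y_i=Z_i/w_i$ are bounded above and satisfy~\eqref{mp} with all weights equal to $1$ and a larger $D$.

Take $\eta$ from (ii) for $(\mc B,g_{\mc B}(0))$. By Lemma~\ref{rough}, $|\nabla\eta|+|\Delta\eta|\le D\eta$. Let $\psi=\varepsilon e^{\lambda t}\eta$, where $\varepsilon>0$ and $\lambda>D^2+2D$. The set $\{\max_jY_j\ge\psi\}$ is compact and does not meet $\{t=0\}$. If it is nonempty, then at one of its earliest points, some $Y_i=\max_jY_j$ touches $\psi$ from below. There
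\[
(\lambda-D)\psi\le\heat\psi\le\heat Y_i\le D\big(|\nabla\psi|+\psi\big)\le(D^2+D)\psi,
\]
which is impossible. Now let $\varepsilon\searrow0$.
\end{proof}

\subsection{Main estimates}
Our first estimate holds for as long as the solution exists.

\begin{prop}\label{gradient}
We have $T_\sing\le T_\form$, and for $0\le t<T_\sing$,
\[
0<v_\alpha\le u_\alpha,\qquad\inf_{\mc B}v_\alpha(\cdot,t)=0,\qquad|\nabla v_\alpha|\le C_\init v_\alpha .
\]
\end{prop}

\begin{proof}
We work on $[0,T]$, drop the subscript $\alpha$, and write $v_0=v(\cdot,0)$. The operator $P=\partial_t-\Delta+\lp\omega,\nabla\,\cdot\,\rp$ annihilates $v$, and $|Pv_0|\le Dv_0$ by~\eqref{initial} and Lemma~\ref{rough}. So for large $\lambda$, both $Z=v-e^{\lambda t}v_0$ and $Z=e^{-\lambda t}v_0-v$ satisfy $PZ\le0$. Lemma~\ref{maximum} with $w=u$ gives
\[
e^{-\lambda t}v_0\le v\le e^{\lambda t}v_0 .
\]
Thus $v>0$ and $\inf v(\cdot,t)=0$. It follows that $a-\mu t=\inf u(\cdot,t)\ge a/D$. Hence $v\le u$ and $T<T_\form$. Since $T<T_\sing$ is arbitrary, $T_\sing\le T_\form$.

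Now let $Z=|\nabla v|-C_\init v$. Then $Z\le Du$, and $Z(\cdot,0)\le0$ by~\eqref{initial}. Where $Z>0$, we have $\nabla v\ne0$, so $Z$ is smooth. There~\eqref{ev-gamma} and Kato's inequality $\big|\nabla|\nabla v|\big|^2\le\chi$ give $\Box|\nabla v|\le|\omega|^2|\nabla v|$. Because $\Box v=|\omega|^2u$ and $v\le u$, we obtain
\[
\Box Z\le|\omega|^2\big(|\nabla v|-C_\init u\big)\le|\omega|^2Z\le DZ .
\]
By Lemma~\ref{maximum}, $Z\le0$.
\end{proof}

In particular, Lemma~\ref{chain} applies, and $\gamma_\beta/v_\beta^2\le C$ for every $\beta$.

\begin{prop}\label{barriers}
If $C_*$ is sufficiently large, depending only on the dimensions and $C_\init$, and if $T\le C_*^{-1}$, then~\eqref{estimates} holds on $\mc B\times[0,T]$.
\end{prop}

\begin{proof}
Since $C_*t\le1$, the constants $C$ below do not depend on $C_*$.

\emph{Step 1: the gradient.} Drop the subscript $\alpha$, and put
\[
\bar\gamma=C_\init(G+C_*tEG),\qquad Z=\gamma-\bar\gamma .
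\]
Then $Z\le Du^2$ and $Z(\cdot,0)\le0$. We have $\bar\gamma\le CG$ by~\eqref{size}, and $\Box\bar\gamma\ge C_*EG-C\bar\gamma\gamma/v^2$ by Lemma~\ref{chain}. Where $Z>0$, we have $\bar\gamma<\gamma$ and $\gamma^2\le\bar\gamma^2+2\gamma Z$. So there~\eqref{ev-gamma} gives
\[
\Box Z\le C\frac{\gamma^2}{v^2}-C_*EG
\le C\frac{G^2}{v^2}+C\frac{\gamma}{v^2}Z-C_*EG
\le CZ+(C-C_*)EG .
\]
If $C_*\ge C$, then Lemma~\ref{maximum} proves~\eqref{est-gamma}. As a consequence,
\begin{equation}\label{W}
W\gamma_\alpha\le\gamma_\alpha\sum_\beta\frac{\gamma_\beta}{v_\beta^2}\le CH_\alpha .
\end{equation}

\emph{Step 2: the curvature and the Hessians.} We apply Lemma~\ref{maximum} to the family
\begin{align*}
Z_0&=\rho-C_\init(1+C_*t),& w_0&=1,\\
Z_\alpha&=\chi_\alpha-C_\init(1+C_*t)H_\alpha,& w_\alpha&=u_\alpha^2 .
\end{align*}
These functions are nonpositive at $t=0$, and $Z_j\le Dw_j$ because $L\le D$. Consider a point where $m:=\max_jZ_j/w_j$ is positive. Since $H_\beta\le Cu_\beta^2$, at this point we have $\rho\le C+m$ and $\chi_\beta/u_\beta^2\le C+m$ for all $\beta$. Also $W\le C$. Hence $L\le C(1+m)^{1/2}$, and because $m\le D$,
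\[
L+L^3\le C+Dm .
\]
If $m=Z_0$, then~\eqref{ev-rho} gives
\[
\heat Z_0\le DZ_0+C-C_* .
\]
If $m=Z_\alpha/u_\alpha^2$, then $mH_\alpha\le CZ_\alpha$. Using~\eqref{ev-chi}, \eqref{W}, and the bound $|\Box_\alpha H_\alpha|\le CH_\alpha$ from Lemma~\ref{chain}, we get
\[
\Box_\alpha Z_\alpha\le(C+Dm)(Z_\alpha+CH_\alpha)+(C-C_*)H_\alpha\le DZ_\alpha+(C-C_*)H_\alpha .
\]
In both cases, \eqref{mp} holds once $C_*\ge C$. This proves~\eqref{est-rho} and~\eqref{est-chi}.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{initial} and~\eqref{curvature}, $g_\init$ has bounded curvature, so the solution exists by (i). Proposition~\ref{gradient} shows that $T_\sing\le T_\form$, and Proposition~\ref{barriers} gives~\eqref{estimates} on $[0,T_*)$. On that interval, it follows that $L\le C$. By~\eqref{v-equation}, \eqref{est-chi}, and~\eqref{W},
\begin{equation}\label{rate}
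|\partial_t\log v_\alpha|\le C\,\frac{\chi_\alpha^{1/2}+(W\gamma_\alpha)^{1/2}}{v_\alpha}
\le C\Big(E_\alpha\sum_\beta E_\beta\Big)^{1/2}\le C .
\end{equation}
Taking $C_*\ge\max\{C,e\}$, we get $|\log(v_\alpha(x,t)/v_\alpha(x,0))|\le1$, which implies~\eqref{equivalence}.

Finally, suppose that $T_\sing<T_\form$ and $T_\sing\le C_*^{-1}$. Then on $[0,T_\sing)$, we have $L\le C$, and each $u_\alpha\ge a_\alpha-\mu_\alpha t$ with $\mu_\alpha\ne0$ is bounded away from zero. By~\eqref{curvature}, the curvature is bounded, contradicting (i). Hence $T_*=\min\{T_\form,C_*^{-1}\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{shrink}]
Here $T_*=T_\form$, so $T_\sing=T_\form$ and $L\le C$ on $[0,T_\sing)$. By~\eqref{curvature}, it suffices to examine $|\mu_\alpha|/u_\alpha$. This is at most $|\mu_\alpha|/a_\alpha$ if $\mu_\alpha<0$, and at most $(T_\form-t)^{-1}$ if $\mu_\alpha>0$. So the singularity is Type-I. It is also at most $C_*|\mu_\alpha|/v_\alpha(x,0)$, which is bounded on compact subsets of $\mc B$.
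\end{proof}

\begin{proof}[Proof of Corollary~\ref{asymptotics}]
By~\eqref{system}, $|\partial_tg_{\mc B}|\le CL\le C$, which gives the first claim. By~\eqref{G-norm}, $\log E_\beta$ is a $C$-Lipschitz function of $\log v_\beta$, so $E_\beta(x,t)\le CE_\beta(x,0)$. The second claim follows by integrating~\eqref{rate}.
\end{proof}

\begin{remark}
If $A=1$, or more generally if the $E_\beta(\cdot,0)$ are comparable, then Corollary~\ref{asymptotics} gives the expansion in \cite[Theorem~3]{CIKS}. That separate statement has $E_\alpha$ in place of our square root for all initial data, and we do not claim it in that generality. In Corollary~\ref{asymptotics}, the square root cannot be replaced by $E_\alpha$. To see this, take $\mc M=\mathbb R\times S^2\times S^1$ with $v_1=(1+x^2)^{-1}$, $G_1(s)=s^3/(1+s)$, $u_2=v_2=e^x$, and $G_2(s)=s^2$. At $t=0$, one has $E_1\le x^{-2}$, whereas $\partial_t\log v_1=-x^{-1}+O(x^{-2})$ as $x\to\infty$.
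\end{remark}

\appendix
\section{Curvatures of multiply-warped products}\label{appendix}

We collect the classical formulas used above; see~\cite{BO,DU}. If $X,Y$ are vector fields on $\mc B$ and $V$ is a vector field on $\mc F_\alpha$, then the connection of~\eqref{ansatz} satisfies
\begin{equation}\label{connection}
\nabla^g_XY=\nabla_XY,\qquad\nabla^g_XV=\tfrac12\,d\log u_\alpha(X)\,V .
\end{equation}
In an orthonormal frame adapted to the product, the nonzero components of $\Rm[g]$ are, up to symmetries:
\begin{itemize}
\item those of $\Rm[g_{\mc B}]$;
\item $R(X,V,V,Y)=\big(-\frac12u_\alpha^{-1}\nabla^2v_\alpha+\frac14\omega_\alpha\otimes\omega_\alpha\big)(X,Y)$, for $V$ tangent to $\mc F_\alpha$;
\item the sectional curvatures $\frac{\mu_\alpha}{2(n_\alpha-1)u_\alpha}-\frac14|\omega_\alpha|^2$ of planes tangent to $\mc F_\alpha$, if $n_\alpha\ge2$;
\item the sectional curvatures $-\frac14\lp\omega_\alpha,\omega_\beta\rp$ of planes spanned by directions tangent to $\mc F_\alpha$ and $\mc F_\beta$, for $\alpha\ne\beta$.
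\end{itemize}
Since $\mu_\alpha=0$ if $n_\alpha=1$, it follows that
\begin{equation}\label{curvature}
\begin{gathered}
L\le C\big(|\Rm[g]|+W\big),\\
C^{-1}\sum_\alpha\frac{|\mu_\alpha|}{u_\alpha}-CL\le|\Rm[g]|\le C\sum_\alpha\frac{|\mu_\alpha|}{u_\alpha}+CL .
\end{gathered}
\end{equation}
Tracing shows that $\Rc[g]$ is block diagonal. It equals $\Rc[g_{\mc B}]-\nabla^2f-S$ on $T\mc B$, and $\frac12(\mu_\alpha-u_\alpha\Delta\log u_\alpha)\,g_{\mc F_\alpha}$ on $T\mc F_\alpha$. So for metrics of the form~\eqref{ansatz}, Ricci flow is the system~\eqref{system}.

To see that this form is preserved, lift $g(t)$ to $\mc B\times\prod_\alpha\widetilde{\mc F}_\alpha$, where $\widetilde{\mc F}_\alpha$ is the universal cover of $\mc F_\alpha$. The group $\prod_\alpha\operatorname{Isom}(\widetilde{\mc F}_\alpha)$ preserves the initial metric, so by uniqueness~\cite{CZ} it preserves $g(t)$. It acts transitively on $\prod_\alpha\widetilde{\mc F}_\alpha$, and the stabilizer of a point acts on the tangent space as $\prod_\alpha\mathrm O(n_\alpha)$, fixing $T\mc B$. Every invariant metric therefore has the form~\eqref{ansatz}.

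\end{document}
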